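# A short proof of the Caranti–Vaughan-Lee classification of graded Lie algebras of maximal class of type 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the classification of infinite-dimensional graded Lie algebras of maximal class of type 2 over an arbitrary field of odd characteristic. The exceptional algebras, including the additional family in characteristic 3, are treated together by means of a single derivation.

## 1. Introduction

Throughout, $F$ is a field of characteristic $p>2$, and $q$ denotes a power of $p$ with $q>1$. Isomorphisms are graded.

A graded Lie algebra $M=\bigoplus_{i\ge1}M_i$ has *type 1* if it is generated by $M_1$, with $\dim M_1=2$ and $\dim M_i=1$ for all $i\ge2$. It is *uncovered* if some $z\in M_1$ satisfies $[M_i,z]=M_{i+1}$ for all $i\geq 1$.

A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ has *type 2* if $\dim L_i=1$ for all $i$, and $[L_i,L_1]=L_{i+1}$ for $i\ge2$. The last condition says that $L$ has maximal class. Choose nonzero $z\in L_1$ and $e_2\in L_2$, and define elements $e_i$ and scalars $\beta_i$ by
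$$e_{i+1}=[e_i,z],\qquad [e_i,e_2]=\beta_i e_{i+2}\qquad(i\ge2).$$
The sequence $(\beta_i)$ determines $L$, by (1) below. Changing $z$ and $e_2$ multiplies it by an arbitrary nonzero scalar. We normalize it so that its first nonzero term, if any, is $1$. It is then a complete invariant of $L$.

**Theorem** (Caranti and Vaughan-Lee [3]). *The algebras of type 2 over $F$ are exactly the following.*

**(a)** *The subalgebras $Fz\oplus\bigoplus_{i\ge2}M_i$ of uncovered algebras $M$ of type 1, where $[M_i,z]=M_{i+1}$ for all $i$.*

**(b)** *The algebra $m_2$, with $\beta_i=1$ for all $i\ge3$.*

**(c)** *The algebras $L(q,\lambda)$, where $\lambda=0$ if $q>3$, and $\lambda\in F$ is arbitrary if $q=3$. Here*
$$\beta_i=0\ \ (i<q),\qquad \beta_q=1,\qquad \beta_i=b_i\ \ (i>q),$$
*and $(b_i)_{i\in\mathbb Z}$ is the sequence of period $q$ with*
$$b_0=\tfrac12-\lambda,\qquad b_1=-\tfrac12,\qquad b_2=\lambda,\qquad b_i=0\ \ (2<i<q).$$

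*The algebras in (b) and (c) are soluble and are not of the form (a). They are pairwise non-isomorphic, except that $L(3,1)\cong m_2$ when $p=3$.*

The algebras $L(3,\lambda)$ are the family $L(\lambda)$ of [3]. Algebras of type 1 are classified in [1, 2].

### Previous work

The characteristic zero analogue is due to Fialowski [5] and to Shalev and Zelmanov [9].

The only proof of the full theorem known to me is the original 44-page paper [3]. It uses the theory of algebras of type 1 from [1], and it quotes a result on central extensions of the Witt algebra. Its longest parts are the separate uniqueness proofs for $q>3$ and $q=3$. These follow several false continuations of the sequence $(\beta_i)$ through nested inductions until each one terminates.

Mattarei [7] introduced a polynomial method that simplifies some of the basic arguments in this subject. It was developed for algebras of type $p$ by Iusa, Mattarei and Scarbolo [6], and for type $n$ by Mattarei and Ugolini [8]. Together with Ugolini's thesis [10], this gives a classification for type $n$ under additional hypotheses [8, Theorem 2]. For $n=2$ those hypotheses are $p\ge11$ and first constituent length greater than $4p$.

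### What is new

The contribution of this paper is a proof of the full theorem that uses no outside result beyond Lucas' theorem on binomial coefficients. There are three main simplifications.

1. In *every* algebra of type 2, and for every $q$, the operator $\operatorname{ad}e_q$ has the same structure constant on $e_{q+1}$ as on $e_{2q}$ (Lemma 3). This provides a derivation $Y$ satisfying two useful quadratic identities.
2. One elementary lemma (Lemma 1) is used twice. Applied to $e_2$, it locates the first nonzero $\beta_i$. Applied to $Y$, it proves uniqueness for the whole of family (c). This replaces Sections 6 and 7 of [3].
3. The algebras in (a) are recognized from three instances of the Jacobi identity, in place of the case analysis in Section 5 of [3].

We also exclude the Witt case directly.

Several ideas are borrowed. Lemma 1 is a form of the constituent bound and polynomial method of [7] and [6]. Modifying an inner derivation by a multiple of a $p$-power of $\operatorname{ad}z$ is the *translation* of [4, 6]. The operator identity in the proof of Lemma 3 is that of [1, Lemma 3.3], applied to a deflation of $L$. The derivation used in Section 5 comes from [3, §2], and Section 8 is a uniform version of the constructions in [3, §§8–9].

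## 2. Notation and a lemma

Operators act on the right, so $u\operatorname{ad}v=[u,v]$. We write $[x^i]f$ for the coefficient of $x^i$ in a polynomial $f$. For a sequence $(s_i)$ put $\Delta s_i=s_i-s_{i+1}$. Then
$$\Delta^k s_i=\sum_{t=0}^k(-1)^t\binom kt s_{i+t},\qquad \Delta^q s_i=s_i-s_{i+q}.$$

Let $L$ have type 2, and write $[e_i,e_j]=c_{i,j}e_{i+j}$ for $i,j\ge2$. Since $\operatorname{ad}z$ is a derivation, $c_{i,j}=c_{i+1,j}+c_{i,j+1}$. Hence
$$c_{i,j}=\Delta^{j-2}\beta_i,\qquad c_{i,j+q}=c_{i,j}-c_{i+q,j}.\tag{1}$$
Since $\operatorname{ad}e_2$ is a derivation,
$$c_{i,j}\,\beta_{i+j}=\beta_i\,c_{i+2,j}+\beta_j\,c_{i,j+2}.\tag{2}$$

**Lemma 1.** *Let $r\geq 2$. In a Lie algebra, let $w$ and nonzero elements $f_i$ $(i\ge r)$ satisfy*
$$[f_i,w]=f_{i+1},\qquad [f_i,f_r]=s_if_{i+r}\qquad(s_i\in F).$$
*Suppose that $s_n$ is the first nonzero term of $(s_i)$, and put $g(x)=\sum_{t=0}^{r-1}s_{n+t}x^t$. Then $n+r=2h+1$ for an integer $h\ge r$, and*
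$$s_{n+i}=0,\qquad [x^i]\,(1-x)^ng(x)=0\qquad\text{for } r\le i<h.$$

*Proof.* We have $n>r$, because $s_r=0$. As in (1),
$$[f_i,f_j]=(\Delta^{j-r}s_i)f_{i+j}.$$
This is zero if $i+j<n+r$, and is $\pm s_nf_{n+r}\neq0$ if $i+j=n+r$. Since $[f_i,f_i]=0$, the number $n+r$ is odd, say $2h+1$. Thus $f_{n+r}$ is a multiple of $[f_{h+1},f_h]$.

For $r\le i<h$, the element $f_i$ commutes with $f_h$ and $f_{h+1}$, hence with $f_{n+r}$. The equations $[f_{n+r},f_i]=0$ read $\Delta^{i-r}s_{n+r}=0$, and give successively $s_{n+i}=0$. The equations $[f_i,f_{n+r}]=0$ then give
$$0=(-1)^n\Delta^ns_i=\sum_{t=0}^n(-1)^t\binom nt s_{n+i-t}=[x^i]\,(1-x)^ng(x).\qquad\square$$

## 3. The first nonzero term

Suppose that $(\beta_i)$ is not the zero sequence, and let $\beta_m=1$ be its first nonzero term. Lemma 1, with $r=2$, $w=z$ and $f_i=e_i$, gives $m=2h-1$ with $h\ge2$. From $0=c_{h+1,h+1}=\Delta^{h-1}\beta_{h+1}$ we get
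$$\beta_{m+1}=h-1.\tag{3}$$

**Lemma 2.** *Either $m\in\{3,5\}$ and $p>m+1$, or $m\in\{q,\,2q-1\}$ for some $q$.*

*Proof.* By (3), the polynomial in Lemma 1 is
$$(1-x)^mg(x)=(1-x)^{2h}+hx(1-x)^{2h-1}.$$
Its coefficient of $x^i$ is $(-1)^i(1-\frac i2)\binom{2h}{i}$. Therefore
$$(i-2)\binom{2h}{i}\equiv0\pmod p\qquad(2\le i<h).\tag{4}$$
If $2h<p$, this congruence fails for $i=3$, so $h\le3$.

Otherwise let $q$ be the largest power of $p$ not exceeding $2h$. By Lucas' theorem the congruence fails for $i=q$, so $h\le q$. If $h=q$, then $m=2q-1$.

If $h<q$, write $2h=q+t$, where $t$ is odd and $0<t<h$. Then $\binom{2h}i\equiv\binom ti$ for $i<q$. If $t\ge3$, then (4) with $i=t$ and $i=t-1$ gives $t\equiv2$ and $(t-3)t\equiv0$, which are incompatible. So $t=1$ and $m=q$. $\square$

## 4. The case $m\in\{3,5\}$ and $p>m+1$

We show that $L\cong m_2$. Put $A=c_{3,2}$, $B=c_{4,3}$, $C=c_{5,4}$ and $D=c_{6,5}$. The rules $c_{i,i}=0$ and $c_{i+1,j}=c_{i,j}-c_{i,j+1}$ give the following values of $c_{i,j}$.

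| | $i=3$ | $4$ | $5$ | $6$ | $7$ | $8$ | $9$ |
|---|---|---|---|---|---|---|---|
| $j=2$ | $A$ | $A$ | $A-B$ | $A-2B$ | $A-3B+C$ | $A-4B+3C$ | $A-5B+6C-D$ |
| $j=3$ | $0$ | $B$ | $B$ | $B-C$ | $B-2C$ | $B-3C+D$ | $B-4C+3D$ |
| $j=4$ | | $0$ | $C$ | $C$ | $C-D$ | $C-2D$ | |
| $j=5$ | | | $0$ | $D$ | $D$ | | |

The Jacobi identities for $(e_2,e_3,e_4)$, $(e_3,e_4,e_5)$ and $(e_2,e_4,e_5)$ become
$$C(2A+B)=3B^2,\qquad 3D(B+C)=4C^2,\qquad D(2A-B-C)=2C(2B-3C).$$
Multiply the third by $3(B+C)$, and use the other two to eliminate $D$ and $A$. This gives
$$4C(3B^2-2BC-C^2)=6C(2B-3C)(B+C),$$
that is, $2C^2(7C-B)=0$. As $p\ge5$, the first identity shows that $B\ne0$ implies $C\neq 0$. Hence
$$B=0,\qquad\text{or}\qquad B=7C\ne0\ \text{ and }\ A=10B.\tag{5}$$
If $m=5$, then $A=0$, $B=-1$ and $p\ge7$, contradicting (5). So $m=3$ and $A=1$. Now (2) with $j=3$ reads
$$(1+2\beta_i-\beta_{i+1})\,\beta_{i+3}=(\beta_i+3)\beta_{i+2}+\beta_i-3\beta_{i+1}.\tag{6}$$
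If $B=0$, then $\beta_3=\beta_4=\beta_5=1$. By (6), $\beta_i=1$ for all $i\ge3$, so $L\cong m_2$.

Suppose instead that $B\ne0$. By (5), $p\ge11$ and $(\beta_3,\beta_4,\beta_5)=(1,1,\frac9{10})$. These are the initial values of the sequence of the Witt algebra,
$$w_i=\frac{6(i-2)}{i(i-1)}.$$
As rational functions of $i$,
$$1+2w_i-w_{i+1}=\frac{(i-2)(i+3)(i+5)}{(i-1)i(i+1)},$$
and $(w_i)$ satisfies (6), both sides being $\frac{6(i-2)(i+5)}{(i-1)i(i+2)}$. The displayed factor is nonzero in $F$ for $3\le i\le p-6$. Hence $\beta_i=w_i$ for $3\le i\le p-3$. In particular, $\beta_{p-4}=-\frac95$ and $\beta_{p-3}=-\frac52$.

Put $\xi=\beta_{p-2}$ and $\eta=\beta_{p-1}$. Since $(-1)^t\binom{p-2}{t}\equiv t+1$, formula (1) gives
$$0=c_{2,p}+\beta_p=\sum_{i=3}^{p-1}(i-1)\beta_i=\sum_{i=3}^{p-3}\Bigl(6-\frac{12}i\Bigr)-3\xi-2\eta=-30-3\xi-2\eta.$$
In the last step, $1/i$ cancels $1/(p-i)$. Equation (6) at $i=p-4$ gives $-\eta=12\xi+57$. Thus $21\xi=-84$, so $\xi=-4$ and $\eta=-9$. But then (6) at $i=p-3$ reads $0=5$, a contradiction.

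## 5. The case $m=2q-1$, and the zero sequence

We show that $L$ is of the form (a). Define $\alpha_2=0$ and $\alpha_{i+1}=\alpha_i-\beta_i$. Then $\beta_i=\Delta\alpha_i$ and $c_{i,j}=\Delta^{j-1}\alpha_i$.

Suppose that $m=2q-1$. Then $\alpha_i=0$ for $i<2q$, and $[e_i,e_j]=0$ for $i+j\le2q$.

**Claim.** *If $\alpha_t\ne0$, then $\alpha_{t+1}=\dots=\alpha_{t+q-1}=0$.*

*Proof.* We use induction on $t$, noting that $t\ge 2q$. Put $n=t-q+1$. The induction hypothesis forces $\alpha_n=\dots=\alpha_{t-1}=0$. Hence $[e_n,e_j]=0$ for $2\le j<q$, and $[e_n,e_q]=\alpha_te_{t+1}$.

For $2\le j<q$, the element $e_j$ commutes with $e_n$ and $e_q$, so $c_{t+1,j}=0$. This says that $\alpha_{t+1},\dots,\alpha_{t+q-1}$ have a common value $\varepsilon$.

Put $i=n-2$, which is at least $2$. By (2),
$$c_{i,2q-1}\,\beta_{t+q-2}=\beta_i\,c_{n,2q-1}+c_{i,2q+1}.$$
Here $\beta_{t+q-2}=\varepsilon-\varepsilon=0$. Also $c_{n,2q-1}=c_{n,q-1}-c_{t+1,q-1}=0$ by (1). Therefore
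$$0=c_{i,2q+1}=\alpha_i-2\alpha_{t-1}+\alpha_{t+q-1}=\alpha_i+\varepsilon.$$

Suppose that $\alpha_i\ne0$. Then $\alpha_{i+1}=0$ by induction, so $\beta_i=\alpha_i$. Since $\beta_{q+1}=0$, equation (2) gives $c_{i,q+1}\beta_t=\beta_ic_{n,q+1}$, that is,
$$\alpha_i(\alpha_t-\varepsilon)=-\alpha_i\varepsilon.$$
This contradicts $\alpha_i\alpha_t\neq0$. Hence $\varepsilon=-\alpha_i=0$. $\square$

Define a linear map $\partial$ on $L$ by $z\partial=-e_2$ and $e_i\partial=\alpha_ie_{i+1}$. The elements $v$ satisfying $[\operatorname{ad}v,\partial]=\operatorname{ad}(v\partial)$ form a subalgebra. So $\partial$ is a derivation provided that the Leibniz rule holds on the pairs $(e_i,z)$ and $(e_i,e_2)$. On the first pairs it is the definition of $\alpha_{i+1}$. On the second it reads
$$(\alpha_i-\alpha_{i+1})\,\alpha_{i+2}=\alpha_i\,(\alpha_{i+1}-\alpha_{i+2}).\tag{7}$$
Both sides vanish by the Claim, because $q\geq3$. They also vanish when $(\beta_i)$ is the zero sequence.

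In either case, form the extension $M=Fy\oplus L$ with $[u,y]=u\partial$, and give $y$ degree $1$. Then $[y,z]=e_2$. Hence $M$ has type 1 and $[M_i,z]=M_{i+1}$ for all $i$, as required.

## 6. A derivation of degree $q$

In this section $L$ is any algebra of type 2, and $q$ is any power of $p$ with $q>1$. The operator $S=(\operatorname{ad}z)^q$ is a derivation, and therefore so is
$$Y=\operatorname{ad}e_q-c_{2q,q}\,S.$$
We have
$$zY=-e_{q+1},\qquad e_iY=a_ie_{i+q},\qquad\text{where } a_i=c_{i,q}-c_{2q,q}.$$

**Lemma 3.** *We have $a_{q+1}=0$. Moreover, for all $i,j\ge2$,*
$$\beta_i-\beta_{i+q}=\Delta^2a_i,\tag{8}$$
$$c_{i,j}\,(a_{i+j}-a_i)=(a_j-a_i)\,\Delta^ja_i,\tag{9}$$
$$2a_ia_{i+2q}=a_{i+q}\,(a_i+a_{i+2q}).\tag{10}$$

*Proof.* By (1),
$$c_{i,j}-c_{i+q,j}=c_{i,j+q}=\Delta^ja_i.$$
The case $j=2$ is (8). Substituting into the Leibniz rule $c_{i,j}a_{i+j}=a_ic_{i+q,j}+a_jc_{i,j+q}$ gives (9).

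Next, $[Y,S]=\operatorname{ad}(e_qS)=\operatorname{ad}e_{2q}$. This commutes with $Y$, because $e_{2q}Y=0$. Hence
$$2YSY=SY^2+Y^2S.$$
Applying this to $e_i$ gives (10). Applying it to $z$ gives $2a_{2q+1}=a_{q+1}$.

Put $x_k=a_{kq+1}$ for $k\ge1$, and suppose that $x_1\ne0$. Then $x_2=x_1/2\neq0$. If $x_k$ and $x_{k+1}$ are nonzero, (10) shows that $x_{k+2}\neq0$ and
$$\frac2{x_{k+1}}=\frac1{x_k}+\frac1{x_{k+2}}.$$
By induction, $1/x_k=k/x_1$ for all $k$. This is impossible for $k=p$. $\square$

## 7. The case $m=q$

We show that $L$ has the sequence of $L(q,\lambda)$, where $\lambda=\beta_{q+2}$.

### Step 1. We have $\beta_i=b_i$ for $q<i\le2q$.

By (3), $\beta_{q+1}=-\frac12$. By (1),
$$c_{q+2,j}=-c_{j,q+2}=\beta_{q+j}-\beta_j.\tag{11}$$
If $q=3$, the case $j=3$ reads $\lambda-\beta_6=\beta_6-1$. So $\beta_6=\frac12-\lambda$, as required.

Let $q>3$. Then $\lambda=0$ by Lemma 1. Suppose that $\beta_{q+j}\ne0$ for some $j$ with $2<j<q$, and take the least such $j$. Then (11) reads $(-1)^j\beta_{q+j}=\beta_{q+j}$, so $j$ is even. But (2) for the pair $(q+1,j-1)$ reads
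$$\beta_{q+1}\beta_{q+j}=(-1)^{j-1}\beta_{q+1}\beta_{q+j},$$
so $j$ is odd. Hence no such $j$ exists. Finally, (11) with $j=q$ gives $-\beta_{2q}=\beta_{2q}-1$, so $\beta_{2q}=\frac12$.

### Step 2. Applying Lemma 1 to $Y$.

By (8) and Step 1, it suffices to prove that $a_i=0$ for all $i>q$.

Note that $3\lambda=0$ in all cases. By Step 1,
$$c_{q+1,q}=\Delta^{q-2}b_1=b_1+2b_2=-\tfrac12-\lambda.$$
Since $a_{q+1}=0$, we get $a_i=\frac12+\lambda-c_{q,i}$. In particular,
$$a_2=\lambda-\tfrac12,\qquad a_3=\lambda-1.$$

Suppose that $a_n\ne0$ for some $n>q$, and take the least such $n$. In the Lie algebra of derivations of $L$, put
$$w=\operatorname{ad}z,\qquad f_q=Y,\qquad f_i=\operatorname{ad}e_i\quad(i>q).$$
Each $f_i$ is nonzero, because $zf_i=-e_{i+1}$. We have $[f_i,w]=f_{i+1}$ for $i\ge q$, and $[f_i,f_q]=a_if_{i+q}$ for $i>q$. So Lemma 1 applies with $r=q$. Write
$$n+q=2h+1,\qquad g(x)=\sum_{t=0}^{q-1}a_{n+t}x^t,\qquad P(x)=(1-x)^ng(x).$$
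Then
$$a_{n+i}=0\quad\text{and}\quad[x^i]P=0\qquad(q\le i<h).\tag{12}$$
Since $n$ is even and $a_{q+1}=0$, we have $n\ge q+3$. By (8), Step 1 and the minimality of $n$,
$$\beta_i=b_i\qquad(q<i\le n+q-3).\tag{13}$$
Equation (9) for the pair $(n-2,2)$ reads $\beta_{n-2}a_n=a_2a_n$. Therefore
$$b_{n-2}=\lambda-\tfrac12.\tag{14}$$

### Step 3. The shape of $P$.

We claim that, for some integer $k\ge1$ and some polynomial $u$,
$$P=(1-x^q)^{2k}\,u,\qquad \deg u\le2,\qquad kq<h.\tag{15}$$

**Case $\lambda=0$.** By (14), $n\equiv3\pmod q$. As $n$ is even, $n=(2k-1)q+3$ and $h=kq+1$ for some $k\ge1$.

If $k=1$, then (12) gives $a_{2q+3}=0$, and (10) with $i=3$ gives $0=a_3a_{q+3}=-a_n$. So $k\ge2$.

Next we show that $\deg g\ge q-3$. Otherwise, with $t=n+\deg g$, we have $a_t\ne0$ and $a_{t+1}=a_{t+2}=a_{t+3}=0$. Then (9) gives $c_{t,j}=a_t-a_j$ for $j=2,3$, so
$$\beta_{t+1}=c_{t,2}-c_{t,3}=a_3-a_2=-\tfrac12.$$
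But by (13), $\beta_{t+1}$ is one of $b_4,\dots,b_q$, and none of these equals $-\frac12$.

We can therefore write $(1-x)^3g=u+x^qv$ with $\deg u<q$, $v\neq0$ and $\deg v\le2$. Then
$$P=(1-x^q)^{2k-1}(u+x^qv).$$
Since $k\geq 2$, the terms of $P$ of degrees $q,\dots,2q-1$ vanish by (12). This means that $v=(2k-1)u$. So $u\ne0$, $\deg u\le2$, and
$$(1-x)^3g=\bigl(1+(2k-1)x^q\bigr)\,u.$$
As $(1-x)^3$ cannot divide $u$, the first factor on the right vanishes at $x=1$. It thus equals $1-x^q$, which proves (15).

**Case $\lambda\ne0$.** Here $q=3$. Neither $b_1$ nor $b_2$ equals $\lambda-\frac12$, so (14) forces $n\equiv2\pmod3$ and $\lambda=\frac12=-1$. Thus $a_2=0$, and $n=6k+2$, $h=3k+2$ for some $k\ge1$. By (13), $\beta_{n-1}=1$ and $\beta_n=-1$.

Equation (9) for the pair $(n-1,2)$ gives $a_{n+1}=0$. So $g=a_n(1+\gamma x^2)$ for some $\gamma\in F$. Equation (9) for the pair $(n,2)$ gives $\gamma-1=a_n(\gamma+1)$, so $\gamma\ne\pm1$. Now
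$$P=a_n(1-x^3)^{2k}(1-x)^2(1+\gamma x^2),$$
and (12) gives $0=[x^3]P=-2a_n(k+\gamma)$. Thus $\gamma$ lies in the prime field $\{0,\pm1\}$. Hence $\gamma=0$, which proves (15).

### Step 4. The contradiction.

In (15) we have $u(0)=a_n\neq0$ and $\deg u<q$. So (12) gives
$$0=[x^{iq}]P=(-1)^i\binom{2k}{i}a_n\qquad(1\le i\le k).$$
By the symmetry of binomial coefficients, $(1-x)^{2k}=1+x^{2k}$ in $F[x]$. Setting $x=1$ gives $0=2$, a contradiction.

Hence $a_i=0$ for all $i>q$, and $L$ has the sequence of $L(q,\lambda)$. Together with Lemma 2 and Sections 4 and 5, this shows that every algebra of type 2 is on the list.

## 8. Existence and distinctness

The algebras in (a) clearly have type 2.

For the others, start with any sequence $(b_i)_{i\in\mathbb Z}$ in $F$. Let $V$ have basis $(v_i)_{i\in\mathbb Z}$, and define operators on $V$ by
$$v_iT=v_{i+1},\qquad v_iE_j=(\Delta^{j-2}b_i)\,v_{i+j}\quad(j\ge2).$$
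Then $[E_j,T]=E_{j+1}$. In the semidirect product $V\rtimes\mathfrak{gl}(V)$, with $V$ abelian, put $z=T$ and $e_j=v_j+E_j$ for $j\geq 2$. These elements are linearly independent, and
$$[e_j,z]=e_{j+1},\qquad [e_j,e_2]=(b_j-\Delta^{j-2}b_2)\,v_{j+2}+[E_j,E_2].\tag{16}$$
Once we know that $[e_j,e_2]=\beta_je_{j+2}$ for all $j$, it follows that $z$ and $e_2$ generate an algebra of type 2 with sequence $(\beta_j)$.

**The algebra $m_2$.** Take $b_i=1$ for all $i$. For $j\ge3$ we have $E_j=0$, and (16) gives $[e_j,e_2]=e_{j+2}$.

**The algebras $L(q,\lambda)$.** Take $(b_i)$ as in (c). Then $\Delta^{q-1}b_i=b_i+\dots+b_{i+q-1}=0$. So $E_j=0$ for $j>q$, and $\Delta^{q-2}b_i$ has the constant value $\Delta^{q-2}b_1=-\frac12-\lambda$. We check (16) in three ranges.

- For $j>q$ it gives $[e_j,e_2]=b_je_{j+2}$.
- The operator $E_q$ is a multiple of $T^q$, which commutes with $E_2$ by periodicity. So $[e_q,e_2]=(b_0+\frac12+\lambda)v_{q+2}=e_{q+2}$.
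- Let $2<j<q$. Then $\lambda=0$ and $b_2=\dots=b_j=0$, so $[e_j,e_2]=[E_j,E_2]$. Now
$$v_i[E_j,E_2]=\bigl(b_{i+j}\,\Delta^{j-2}b_i-b_i\,\Delta^{j-2}b_{i+2}\bigr)v_{i+j+2}.$$
The scalar is a combination of products $b_sb_t$ with $2\le t-s\le j$. Such a product can be nonzero only if $t-s=q-1$. This leaves only $b_ib_{i+j}$ with $j=q-1$, and its coefficient is $1-(-1)^j=0$. So $[e_j,e_2]=0$.

Thus the algebras in (b) and (c) exist. In each of them $e_j\in V$ for all large $j$. So each has an abelian ideal with nilpotent quotient, and is soluble. Their normalized sequences are distinct, except that $L(3,1)$ and $m_2$ have the same sequence when $p=3$.

Finally, let $L$ be of the form (a), with first nonzero term $\beta_m$. Choose $y\in M_1$ with $[y,z]=e_2$. After subtracting a multiple of $z$, we may assume that $[e_2,y]=0$. Then $\operatorname{ad}y$ acts on $L$ as the map $\partial$ of Section 5, so (7) holds. As $\alpha_m=0$, the case $i=m$ gives $\alpha_{m+2}=0$, that is, $\beta_m+\beta_{m+1}=0$. This sum is $2$ in case (b) and $\frac12$ in case (c), so those algebras are not of the form (a).

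This completes the proof of the Theorem. $\blacksquare$
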